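# Controllability of crack paths in plane elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a crack in a two-dimensional elastic body, driven by Griffith's criterion and the principle of local symmetry. We show that its trajectory is exactly controllable from an arbitrarily small part of the boundary around the crack mouth. After a waiting time, every smooth simple continuation of the crack, run at any smooth speed below the Rayleigh speed, solves the coupled system for a suitable finite-energy control. The main step is an exact tracking theorem for the two stress intensity factors.

## 1. Introduction

We study crack growth in a homogeneous isotropic body in plane strain; see [Fre90]. Elastic waves load the crack tip, and the singularity they create there decides how fast and in which direction the tip advances.

The body is a bounded Lipschitz domain $\Omega\subset\mathbb R^2$ of unit density, with stress
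$$\sigma(u)=\lambda(\operatorname{div}u)\,\mathrm{Id}+\mu(\nabla u+\nabla u^{\top}),\qquad \mu>0,\quad\lambda+\mu>0 .$$
A *path* is a smooth simple curve $\gamma:[0,L]\to\overline\Omega$, parametrized by arc length, that meets $\partial\Omega$ only at the *mouth* $\gamma(0)$. We assume that $\partial\Omega$ is $C^1$ near the mouth and transversal to $\gamma$. The crack at time $t$ is $\Gamma_t=\gamma([0,\ell(t)])$, and $v=\ell'$ is the speed of its tip. The control $g$ acts on $\Sigma=\partial\Omega\cap B$, where $B$ is any open disc centered at the mouth:
$$
\begin{cases}
\partial_t^2u-\operatorname{div}\sigma(u)=F_0&\text{in }\Omega\setminus\Gamma_t,\\
\sigma(u)\mathbf n=0&\text{on both faces of }\Gamma_t,\\
u=g\,\mathbf 1_\Sigma&\text{on }\partial\Omega,\\
(u,\partial_tu)=(u_0,u_1)&\text{at }t=0 .
\end{cases}\tag{1.1}
$$

The square-root singularity of $u$ at the tip has two coefficients, the *stress intensity factors* $K=(K_I,K_{II})$. They determine the *dynamic energy release rate*
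$$G=\frac{v^2\,(\alpha_dK_I^2+\alpha_sK_{II}^2)}{2\mu c_s^2\,\Delta(v)},\qquad \Delta(v)=4\alpha_d\alpha_s-(1+\alpha_s^2)^2. \tag{1.2}$$
Here $c_s^2=\mu$, $c_d^2=\lambda+2\mu$ and $\alpha_j=(1-v^2/c_j^2)^{1/2}$. The *Rayleigh speed* $c$ is the only zero of $\Delta$ in $(0,c_s)$. Extended by continuity to $v=0$, the form (1.2) is positive definite for $0\le v<c$.

Given a continuous toughness $\kappa:\overline\Omega\to(0,\infty)$, the speed of the tip obeys *Griffith's criterion*,
$$\ell'\ge0,\qquad G\le\kappa(\gamma(\ell)),\qquad \ell'\,[G-\kappa(\gamma(\ell))]=0. \tag{1.3}$$
Its direction obeys the *principle of local symmetry* [GS74], which says that the crack grows in pure opening mode:
$$\ell'K_{II}=0,\qquad \ell'K_I\ge0. \tag{1.4}$$

Both $\gamma$ and $\ell$ are unknowns of (1.1)–(1.4). We address the following *exact controllability problem*: given a continuation $\gamma$ of the initial crack and a schedule $\ell$, find a control $g$ for which $(\gamma,\ell)$ is an evolution of the system.

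### 1.1. Dynamic Fracture and Its Control

For straight cracks in unbounded media, the stress intensity factors can be computed explicitly. This goes back to Kostrov, Eshelby and Freund; see [Fre90]. For prescribed smooth cracks in bounded bodies, well-posedness was proved in [NS07, DL17, Cap17] under bounds on the tip speed. The antiplane singularity and energy balance were analyzed in [NS07, CLT20].

Much less is known when the path is free. Dal Maso, Larsen and Toader [DLT19] obtained evolutions that satisfy the energy balance and a weak maximal dissipation condition, within a class of cracks subject to a priori bounds. Cianci [Cia25] extended this to viscoelasticity. These results do not give the inequality in (1.3) or the condition (1.4). We know of no earlier rigorous construction of a dynamic crack that satisfies (1.1)–(1.4) along a curved path.

The control of cracks by additional loads was studied by Destuynder [Des88] and by Hild, Münch and Ousset [HMO08], with the aim of reducing the load on an existing tip. The closest result to ours is due to De Nitti and Shao [DS25], who proved exact controllability for the one-dimensional debonding model of [DLN16]. They prescribe the front, solve Griffith's law for the wave that must arrive there, and recover the control from d'Alembert's formula. Related one-dimensional tracking problems are treated in [SZ22].

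### 1.2. Novel Contributions and Outline

We solve the controllability problem for all smooth paths and all smooth sub-Rayleigh schedules that begin to move after time $\ell_0/c$, where $\ell_0=\ell(0)$. No convexity, visibility or smallness condition is placed on the path.

- *Stress intensity factors (Theorem 4.1).* After the waiting time, $K$ can be made equal to any prescribed $L^2$ function. Before it, the control disturbs $K$ by an arbitrarily small amount in $L^\infty$.
- *Crack paths (Theorem 4.3).* If the data do not break the body during the waiting time, then every such pair $(\gamma,\ell)$ solves (1.1)–(1.4) for some control.
- *Control time (Corollary 4.4).* Starting from rest, any smooth continuation of total length $\bar\ell$ can be produced in any time $T>\bar\ell/c$.

We control the crack and its singularity, but not the final displacement. We do not prove uniqueness for the nonlinear system (1.1)–(1.4). As in [DLT19], contact between the crack faces is not modeled.

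Section 2 treats the linear problem for a prescribed crack. Section 3 describes how the tip responds to an incoming wave. Section 4 contains the main results.

### 1.3. Comments on the Proof

We follow the strategy of [DS25]. Once $(\gamma,\ell)$ is prescribed, (1.3)–(1.4) become algebraic conditions on $K$, and it remains to send in the right wave. In two dimensions there is no d'Alembert formula, and we replace it by three observations.

1. Each crack face carries a Rayleigh wave, which depends essentially on $t-s/c$, with $s$ the arc length. It follows the crack however the crack bends. The two faces provide two signals, one for each stress intensity factor.
2. The tip responds to these signals through an instantaneous matrix and a small memory term. We prove this by commuting the equation with dilations about the tip, in the spirit of [Mou81].
3. The matrix is invertible, because the energy in a frame moving at the Rayleigh speed is nonnegative and is fed by the tip.

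These facts solve the problem up to finitely many dimensions, and Holmgren's theorem supplies the rest, as in the compactness-uniqueness method [BLR92]. We also use two standard devices: enlargement of the domain [Rus73] and hidden regularity by multipliers [Lio88].

## 2. Preliminaries

**Definition 2.1.** A pair $(\gamma,\ell)$ is an *admissible history with waiting time* $t_1\in(0,T)$ if $\gamma$ is a path, $\ell\in C^\infty[0,T]$, and
$$\ell=\ell_0>0\ \text{ on }[0,t_1],\qquad 0\le\ell'<c,\qquad \ell(T)<L.$$

Fix such a history. Extend $\ell$ smoothly to $\mathbb R$, constant for $t\le0$ and for large $t$, with $0\le v<c$ and $\ell_\infty:=\sup\ell<L$. After shrinking $B$, prolong $\gamma$ smoothly to negative $s$, through $B\setminus\overline\Omega$, until it leaves $B$. We regard the prolongation as part of the crack, and set
$$D=\Omega\cup B,\qquad \mathcal O=B\setminus\overline\Omega .$$
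We work in $D$ with zero Dirichlet data. The control will be the trace on $\Sigma$ of a solution forced in $\mathcal O$. The results of this section also hold in $\Omega$.

### 2.1. Representations of the Solution

Let $(\mathbf t,\mathbf n)$ be the Frenet frame of $\gamma$ and $h$ its curvature. In a thin tube around the path, write $x=\gamma(s)+n\,\mathbf n(s)$ and
$$u=(1-hn)\,w_1\mathbf t+\Big(1+\frac{\lambda hn}{\lambda+2\mu}\Big)w_2\mathbf n .$$
We identify $u$ with $w$. The operator $P=\partial_t^2-\operatorname{div}\sigma$ becomes
$$P=\partial_t^2-L_0-Q,\qquad Q=nQ_2+Q_1. \tag{2.1}$$
Here $L_0$ is the flat Lamé operator in $(s,n)$, and $Q_j$ is a spatial differential operator of order $j$ with smooth coefficients.

On $n=0$, the traction has components $\mu(\partial_nu_1+\partial_su_2+hu_1)$ and $(\lambda+2\mu)\partial_nu_2+\lambda(\partial_su_1-hu_2)$, where $u_1,u_2$ are the Frenet components of $u$. Our choice of $w$ cancels the curvature terms, so the traction is exactly the flat one:
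$$Nw=N_n\partial_nw+N_s\partial_sw,\qquad N_n=\begin{pmatrix}\mu&0\\0&\lambda+2\mu\end{pmatrix},\quad N_s=\begin{pmatrix}0&\mu\\ \lambda&0\end{pmatrix}.$$

We write $[w]$ for the jump across $n=0$, and take all derivatives off this line. The *ligament* is $\{n=0,\ s>\ell(t)\}$, and $y=(s-\ell(t),n)$ are coordinates centered at the tip. For a scalar function $\chi$, define
$$\chi\star w=\chi w-nN_n^{-1}(N_n\partial_n\chi+N_s\partial_s\chi)w .$$
Then $[\chi\star w]=\chi[w]$ and $N(\chi\star w)=\chi Nw$ on $n=0$.

We use two classical facts.

**(R) Rayleigh waves** [Ach73, Section 5.11]. For real $p\ne0$, let $\mathcal N(p)$ be the self-adjoint operator on $L^2(0,\infty;\mathbb C^2)$ obtained by applying $-L_0$ to $e^{ips}r(n)$, with boundary condition $N=0$. The bottom of its spectrum is the simple isolated eigenvalue $c^2p^2$. The eigenfunction decays exponentially, and neither of its components vanishes at $n=0$.

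By Plancherel's theorem, the flat elastic form $a_0$ on either half-plane therefore satisfies
$$a_0(w,w)\ge c^2\|\partial_sw\|^2. \tag{2.2}$$

Let $r$ be the eigenfunction for $p=-1/c$. Its reflection $\operatorname{diag}(1,-1)\,r(-n)$ is the corresponding profile for $n<0$. The boundary values of these two profiles are linearly independent. Combining them gives a matrix profile $R$ with $[R]=\mathrm{Id}$. For $f\in C_c^\infty(\mathbb R;\mathbb R^2)$, set
$$U[f]=\frac1\pi\operatorname{Re}\int_0^\infty e^{i\xi(t-s/c)}R(\xi n)\hat f(\xi)\,d\xi .$$
This solves the flat equation off $n=0$, with $NU=0$ on both sides and $[U]=f(t-s/c)$. Writing $\partial$ for any first derivative in space-time and $\|\cdot\|$ for the spatial $L^2$ norm, we have
$$\|\partial U\|+\|n\,\partial^2U\|\le C\|f\|_{\dot H^{1/2}},\qquad \sup_n\|U\|_{L^2(ds)}\le C\|f\|_{L^2}. \tag{2.3}$$

**(S) Tip singularities** ([Kon67], [CD02], [Fre90, Chapters 4–5]). Let $0\le v<c$ and $L_v=L_0-v^2\partial_1^2$. Consider $L_v$ in the plane slit along $\{y_1\le0,\ y_2=0\}$, with $N=0$ on the faces. This problem is elliptic. Its only singular exponent with real part in $(0,1)$ is $1/2$, and there are no associated logarithms.

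The solutions of degree $1/2$ are the fields $\Phi(v;y)K$, $K\in\mathbb R^2$. They are smooth in $v$, and are normalized so that the normal and shear tractions ahead of the tip are $K_I/\sqrt{2\pi y_1}$ and $K_{II}/\sqrt{2\pi y_1}$.

If $w\in H^1$ and $L_vw\in L^2$ near the tip, with $Nw=0$ on the faces, then near the tip
$$w=\Phi K+w_R,\qquad |y|^{-3/4}\nabla w_R\in L^2,\qquad |y|^{1/4}\nabla^2w_R\in L^2, \tag{2.4}$$
with bounds locally uniform in $v$. The first integrability condition determines $K$. Finally, for $w=\Phi K$ and any circle around the tip with outer normal $\nu$,
$$\oint\Big[\tfrac12\big(\sigma(w):\nabla w+v^2|\partial_1w|^2\big)\nu_1-\sigma(w)\nu\cdot\partial_1w\Big]=G. \tag{2.5}$$

### 2.2. Well-Posedness

Let $X=\chi\partial_s$, where $0\le\chi\le1$ is a cutoff supported in $\Omega$ and equal to $1$ near $\gamma([\ell_0,\ell_\infty])$. We take its support so thin that $\sup v\cdot\sup|X|<c$. The flow of $X$ at time $\ell(t)-\ell_0$ maps $\Gamma_0$ onto $\Gamma_t$, and is a translation in $s$ near the tip. Pulling back by this flow defines the *moving frame*.

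Let $V$ be the closure in $H^1(D\setminus\Gamma_0)$ of the functions that vanish near $\partial D$. A weak solution of $Pu=F$ with traction-free faces has *finite energy* if, in the moving frame, $u\in C(V)\cap C^1(L^2)$. It is *regular* if $u\in C^\infty(V)$ and $F\in C(L^2)$. Put $\|u\|_E=\|u\|+\|\partial u\|$.

**Lemma 2.2.** *Let $F\in L^1_{\rm loc}(L^2)$ vanish for $t\le t_0$. There is a unique finite-energy solution that vanishes for $t\le t_0$, and on bounded intervals*
$$\sup\|u\|_E\le C\|F\|_{L^1L^2}. \tag{2.6}$$
*It is regular if $F\in C^\infty(L^2)$ in the moving frame. If $u\in C^\infty(V)$ has an additional source $\tilde F\in C^1(V')$, vanishing for $t\le t_0$, then (2.6) holds with $C\|\partial_t\tilde F\|_{L^1V'}$ added on the right.*

*Proof.* We use the method of [DL17, Cap17]. Let $S=vX\cdot\nabla$. In the moving frame the equation reads
$$(\ddot u,\varphi)_t+(\dot u,S\varphi)_t-(S\dot u,\varphi)_t+q_t(u,\varphi)+O(\|u\|_E\|\varphi\|)=(F,\varphi)_t .$$
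Here $(\cdot,\cdot)_t$ is the pulled-back $L^2$ product, and $q_t(u,u)$ is the pull-back of $\int\sigma(u):\nabla u-|Su|^2$.

The form $q_t$ satisfies Gårding's inequality on $V$. To see this, localize and freeze coefficients. At points of the crack, including the tip, apply (2.2) and Korn's inequality on each side of the path. At other points, use $|vX|^2<\mu$.

Taking $\varphi=\dot u$ cancels the two terms containing $S$. This gives the estimates, after an integration by parts in time for $\tilde F$. The same estimates apply to the time derivatives of the Galerkin approximations. Hence smooth sources give regular solutions, and general sources follow by density. The argument also works backward in time, which gives uniqueness by duality. ∎

Initial data in $V\times L^2$ are covered as well: solve the autonomous problem for $t<0$ and cut off in time. For (1.1) with $g\neq0$, finite-energy solutions are defined in the same way, with the prescribed trace. Lemma 2.2 shows that they are unique for given $(\gamma,\ell,g)$.

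### 2.3. Stress Intensity Factors

For a regular solution, $(L_v+Q)w\in L^2$ near the tip at each time. Rescaled elliptic estimates on dyadic annuli give
$$|y|\,\nabla^2w\in L^2. \tag{2.7}$$
Thus $Qw\in L^2$, so (2.4) applies and defines $K(t)$. Away from the tip, the solution is $H^2$ up to the faces on the support of $X$.

**Lemma 2.3.** *Let $u$ be regular, let $e=\frac12|u_t|^2+\frac12\sigma(u):\nabla u$, and let $\phi(t,x)$ be Lipschitz. Then*
$$\frac d{dt}\int\phi e+\phi(t,\gamma(\ell))\,vG=\int\phi F\cdot u_t+\phi_te-\sigma(u)u_t\cdot\nabla\phi, \tag{2.8}$$
$$\frac d{dt}\int u_t\cdot(X\cdot\nabla)u=G+\int F\cdot(X\cdot\nabla)u+O(\|u\|_E^2). \tag{2.9}$$
*The last error is absent for a straight path and constant $X$.*

*Proof.* Multiply the equation by $\phi u_t$ and by $(X\cdot\nabla)u$, each times a cutoff that vanishes for $|y|\le\rho$ and equals $1$ for $|y|\ge2\rho$. The faces contribute nothing, since they are traction-free and $X$ is tangent to them.

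On the annulus $\rho<|y|<2\rho$, we may replace $\nabla u$ by $\nabla\Phi K$ and $u_t$ by $-v\,\partial_1\Phi K$. Indeed, by (2.4) and $\dot u\in H^1$, the errors have squared $L^2$ norm $o(\rho)$. By (2.5), the terms where the cutoff is differentiated converge to $-\phi vG$ and $G$, respectively. ∎

Since $G$ is positive definite, (2.6) and (2.9) give
$$\|K\|_{L^2}\le C\|F\|_{L^1L^2}. \tag{2.10}$$
By density, every finite-energy solution has stress intensity factors $K\in L^2_{\rm loc}$ and satisfies (2.8). We denote them by $K[F]$.

Since $|\sigma(u)u_t|\le c_de$ and $vG\ge0$, identity (2.8) also shows that signals travel at speed at most $c_d$. It follows that $K$ depends only on the solution near the tip. Indeed, multiplying $u$ by a time cutoff multiplies $K$ by the same cutoff. If its support is short, only the part of the new source near the tip affects $K$ there.

## 3. Incoming Waves

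We now use as time variable the phase of the Rayleigh wave at the tip,
$$\theta=\tau(t):=t-\ell(t)/c,\qquad\text{so that}\qquad t-s/c=\theta-y_1/c .$$
This is the analogue of the map $\tau_-$ of [DS25]. In the variables $(\theta,y)$,
$$P=\mathcal D^2-L_0-Q,\qquad \mathcal D=m\,\partial_\theta-v\,\partial_1,\qquad m=1-v/c>0 .$$

Set $\theta_1=\tau(t_1)$, $\Theta=\tau(T)$ and $J=(\tau(0),\Theta+1)$. Functions on $J$ are extended by zero to the left. For an operator $\mathcal B$ on $L^2(J)$ and an interval $I\subset J$, write $\|\mathcal B\|_I$ for the norm of $\mathbf 1_I\mathcal B\mathbf 1_I$. We call $\mathcal B$ *causal* if $\mathcal Bb$ vanishes up to any time up to which $b$ vanishes.

### 3.1. The Response Operator

A Rayleigh wave running along the whole path would open the ligament. The field that closes it again solves the following problem. Let $A(s)$ be a smooth matrix with compact support in the tube, let $b$ be smooth and vanish near the left end of $J$, and put
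$$f(\theta)=\partial^{-1/2}b(\theta)=\pi^{-1/2}\int_{-\infty}^\theta(\theta-\theta')^{-1/2}b(\theta')\,d\theta'.$$
We seek $w$, vanishing in the past, such that
$$
\begin{cases}
Pw=0&\text{off the path},\\
Nw=0&\text{on the crack faces},\\
[w]=A(s)f(t-s/c),\quad[Nw]=0&\text{on the ligament}.
\end{cases}\tag{3.1}
$$

A *lift* is a function $U$ that is supported in the tube, is smooth on each side, vanishes in the past, has $NU=0$ on $n=0$, and has the required jump on the ligament. Given a lift, we set $w=U-u$, where $u$ is the regular solution with source $PU$. By uniqueness, $w$ does not depend on the lift. It satisfies (2.4), and we define
$$\mathcal K_Ab=\text{the stress intensity factors of }w.$$
Since $y_1>0$ on the ligament, $\mathcal K_A$ is causal. Complex $A$ and $b$ are treated by linearity.

**Lemma 3.1.** *Let $I=(\theta_0,\theta_0+\varepsilon)\subset J$, let $s_0$ be the position of the tip at $\theta_0$, and let $b$ be supported in $\theta>\theta_0$. Then*
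$$\sup_I\|w\|_E+\|\mathcal K_Ab\|_{L^2(I)}\le C\big(|A(s_0)|+\varepsilon\|A\|_{C^3}\big)\|b\|_{L^2(I)} .$$
*For small $\varepsilon$ and $\theta\in I$, the function $w$ is supported in $|y|\le C\varepsilon$.*

*Proof.* By causality we may alter $b$ and $f$ after $I$. Cutting them off at scale $\varepsilon$, we arrange that $f\in C_c^\infty$ and
$$\|f\|_{\dot H^{1/2}}+\varepsilon^{-1/2}\|f\|_{L^2}\le C\|b\|_{L^2(I)} .$$
Choose a cutoff $\chi$ at scale $\varepsilon$ that equals $1$ on $\{\theta\in I,\ 0\le y_1\le c\varepsilon,\ n=0\}$. Up to the end of $I$, a lift is
$$U=\sum_{i,j}(\chi A_{ij})\star U[f_je_i].$$

Let $\alpha=|A(s_0)|+\varepsilon\|A\|_{C^3}$. The derivatives of $\chi A_{ij}$ of order $k\le3$ are $O(\alpha\varepsilon^{-k})$. By (2.3), each flat wave $U[f_je_i]$ has norm $O(\varepsilon\|b\|_{L^2(I)})$ on the support of $\chi$. Using (2.1) and (2.3), we obtain
$$\|U\|_E+\varepsilon\|PU\|\le C\alpha\|b\|_{L^2(I)} .$$
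The source $PU$ acts for a time $O(\varepsilon)$, so (2.6) and (2.10) give the estimate. Finite speed of propagation gives the support property. ∎

In particular, $\mathcal K_A$ extends to a bounded operator on $L^2(J)$.

### 3.2. The Instantaneous Response

Fix a scalar cutoff $\zeta(s)$ equal to $1$ near $[\ell_0,\ell_\infty]$. For $A=\zeta\,\mathrm{Id}$, we write $\mathcal K$ for $\mathcal K_A$ and $w[b]$ for the solution of (3.1).

On a short interval $I$ as in Lemma 3.1, the jump of $w[b]$ is exactly $f(\theta-y_1/c)$. By elliptic regularity, $w[b]$ is smooth up to both sides of the path away from the tip. The argument for (2.7), applied inductively to the differentiated equations, gives $|y|\nabla^2\partial_\theta^jw[b]\in L^2$ for all $j$, locally uniformly in time.

**Lemma 3.2.** *Let $\varepsilon$ be small, $w=w[b]$, $\tilde w=w[b']$ and $\Lambda=\|b'\|_{L^2(I)}$. Then, on $I$,*
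$$\|w\|_E+\|\tilde w\|+\|\partial_\theta w-\tilde w\|_E+\|y_2\nabla^2w\|\le C\varepsilon\Lambda. \tag{3.2}$$

*Proof.* Since $\|b\|_{L^2(I)}\le\varepsilon\Lambda$, Lemma 3.1 gives $\|w\|_E\le C\varepsilon\Lambda$ and $\|\tilde w\|_E\le C\Lambda$. Integrating in time gives $\|\tilde w\|\le C\varepsilon\Lambda$. Interior elliptic estimates for $L_v+y_2Q_2$, on discs of radius comparable to $|y_2|$, give
$$\|y_2\nabla^2w\|\le C\varepsilon\|\partial_\theta w\|_E+C\|w\|_E. \tag{3.3}$$

The function $d=\partial_\theta w-\tilde w$ has no jump on the ligament and satisfies the homogeneous traction conditions. Moreover,
$$Pd=-\partial_\theta(v^2)\,\partial_1^2w+O\big(|\partial\partial_\theta w|+|y_2\nabla^2w|+|\partial w|+|w|\big).$$
We integrate the first term by parts in $y_1$ and regard it as a source $\tilde F\in C^1(V')$, with $\|\partial_t\tilde F\|_{V'}\le C(\|w\|_E+\|\partial_\theta w\|_E)$. No term arises at the tip, because test functions that vanish near it are dense in $V$. Lemma 2.2 and (3.3) yield
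$$\sup_I\|d\|_E\le C\varepsilon\sup_I\big(\|\partial_\theta w\|_E+\|w\|_E\big)\le C\varepsilon\sup_I\|d\|_E+C\varepsilon\Lambda .$$
Absorbing the first term on the right and returning to (3.3) proves (3.2). ∎

The next estimate says that the tip has little memory.

**Lemma 3.3.** *For every interval $I\subset J$, we have $\|[\theta,\mathcal K]\|_I\le C|I|^2$.*

*Proof.* Since $\mathcal K$ is bounded, it suffices to treat short intervals. Shift time so that $I=(0,\varepsilon)$. With $Z=y\cdot\nabla$ and the notation of Lemma 3.2, set
$$z=Zw-\tfrac12w+\theta\tilde w-w[\theta b'].$$

We have $\partial^{-1/2}(\theta b')=\theta f'-\frac12f$. Hence, with $\vartheta=\theta-y_1/c$, the jump of $z$ on the ligament is
$$-\tfrac{y_1}{c}f'(\vartheta)-\tfrac12f(\vartheta)+\theta f'(\vartheta)-\big(\vartheta f'(\vartheta)-\tfrac12f(\vartheta)\big)=0 .$$
Since $NZw=(Z+1)Nw$, the traction conditions are homogeneous as well. Also $Z\Phi=\frac12\Phi$, so (2.4) shows that the stress intensity factors of $z$ are $[\theta,\mathcal K]b'$.

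To compute $Pz$, we use
$$[L_0,Z]=2L_0,\qquad[\mathcal D,Z]=\mathcal D-m\partial_\theta,\qquad[\mathcal D^2,\theta]=2m\mathcal D+m\,\partial_\theta m .$$
Moreover $(\mathcal D^2-L_0)w=Qw$, and $[Q,Z]$ has the same form as $Q$. Therefore
$$Pz=-2m\,\mathcal D(\partial_\theta w-\tilde w)+O\big(|\tilde w|+|y_2\nabla^2w|+|\partial w|+|w|\big).$$

Thus $z$ is a regular solution on $I$, and $\|Pz\|\le C\varepsilon\Lambda$ by (3.2). Estimate (2.10) gives
$$\|[\theta,\mathcal K]b'\|_{L^2(I)}\le C\varepsilon^2\|b'\|_{L^2(I)}.$$
The functions $b'$ are dense in $L^2(I)$, which finishes the proof. ∎

If $\mathcal B$ is causal and $\|\mathcal B\|_I\le C|I|^j$ for all $I$, then
$$\|e^{-\omega\theta}\mathcal Be^{\omega\theta}\|\le C'\omega^{-j},\qquad\omega\ge1. \tag{3.4}$$
Indeed, split $J$ into intervals of length $1/\omega$. The block at lag $i\geq0$ has norm $O(e^{-i}(i+1)^j\omega^{-j})$, and these bounds are summable.

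**Proposition 3.4.** *There is a real matrix function $M$, constant for $\theta<\theta_1$, with $M,M^{-1}\in L^\infty(J)$, such that for every $A$ and every interval $I\subset J$,*
$$\|\mathcal K_A-MA(\ell)\|_I\le C_A|I|. \tag{3.5}$$

*Proof.* <u>Step 1.</u> We first construct $M$. Let $\mathcal K^\omega=e^{-\omega\theta}\mathcal Ke^{\omega\theta}$. By Lemma 3.3 and (3.4),
$$\|\partial_\omega\mathcal K^\omega\|=\|[\theta,\mathcal K^\omega]\|\le C\omega^{-2}.$$
So $\mathcal K^\omega$ converges in norm to an operator $M$, with $\|\mathcal K^\omega-M\|\le C/\omega$. The limit commutes with multiplication by $\theta$, and is therefore multiplication by a bounded matrix function. Taking $\omega$ comparable to $1/|I|$ gives $\|\mathcal K-M\|_I\le C|I|$.

For general $A$, apply Lemma 3.1 to $A-\zeta A(s_0)$, which vanishes at $s_0$. This gives (3.5).

<u>Step 2.</u> We next prove a lower bound. Fix a nonzero $\beta\in C_c^\infty(0,1)$ and a unit vector $\mathbf e$. Let $b=\beta((\theta-\theta_0)/\varepsilon)\mathbf e$ and $w=w[b]$. By (3.2),
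$$\|w\|_E+\|Qw\|\le C\varepsilon^{1/2}.$$

In the coordinates $(s,n)$, the function $w$ solves the flat equation with source $Qw$. Its jump on the ligament depends only on $t-s/c$, so $w_t+cw_s$ has no jump there. Using this function as a multiplier, the computation of Lemma 2.3 gives
$$\frac{dH}{dt}=(c-v)G+\int Qw\cdot(w_t+cw_s),$$
where
$$H=\tfrac12\|w_t+cw_s\|^2+\tfrac12\big(a_0(w,w)-c^2\|w_s\|^2\big).$$
The second term of $H$ is nonnegative by (2.2). Hence, on $I$,
$$\|w_t+cw_s\|\le C\big(\|\mathcal Kb\|_{L^2(I)}+\varepsilon\big).$$

Integrating along the lines $s-ct=\text{const}$, $n=\text{const}$ gives $\|w\|\le C\varepsilon(\|\mathcal Kb\|_{L^2(I)}+\varepsilon)$. At the end of $I$, the squared $L^2$ norm of the jump on the ligament is $c\|f\|_{L^2(I)}^2=c_1\varepsilon^2$, with $c_1>0$ depending only on $\beta$ and $c$. The trace inequality now gives
$$c_1\varepsilon^2\le C\|w\|\,\|\nabla w\|\le C\varepsilon^{3/2}\big(\|\mathcal Kb\|_{L^2(I)}+\varepsilon\big).$$

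Thus $\|\mathcal Kb\|_{L^2(I)}\ge c_2\varepsilon^{1/2}$ for small $\varepsilon$, uniformly in $\theta_0$ and $\mathbf e$. At a Lebesgue point $\theta_0$ of $M$, Step 1 shows that $(\mathcal Kb)(\theta_0+\varepsilon\,\cdot)\to\beta M(\theta_0)\mathbf e$ in $L^2(0,1)$. Therefore $|M(\theta_0)\mathbf e|\ge c_2/\|\beta\|_{L^2}$. For $\theta_0<\theta_1$ the limit does not depend on $\theta_0$, because the problem is autonomous there. ∎

### 3.3. Rayleigh Waves on a Curved Crack

We now carry the signal from $\mathcal O$ to the tip. The construction is the usual geometric optics for surface waves; compare [Tay79].

Fix a small $\delta>0$. Choose $\delta'\le\delta$ so that $\{-2\delta\le s\le-\delta,\ |n|\le\delta'\}\subset\mathcal O$. Let $\varpi$ be smooth, equal to $0$ for $\xi\le1$ and to $1$ for $\xi\ge2$. Let $\phi\in C_c^\infty(-\delta,\delta)$ equal $1$ near $0$. Denote by $\Pi_j^\pm$ the convolution with $\phi$ times the inverse Fourier transform of $\varpi(\pm\xi)|\xi|^{-j}$.

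**Lemma 3.5.** *There is a real linear map $b\mapsto U$, commuting with time translations, with the following properties. For smooth $b$ and $f=\partial^{-1/2}b$, the function $U$ is smooth on each side of the path and satisfies $NU=0$ on $n=0$. It is supported in $\{-2\delta\le s\le L-\delta,\ |n|\le\delta'\}$, and its value at $(t,s,n)$ depends only on $f$ within distance $\delta$ of $t-s/c$. Moreover:*

*(i) The jump is*
$$[U]=\sum_{j=0}^3\sum_\pm A_j^\pm(s)\,(\Pi_j^\pm f)(t-s/c).$$
*The $A_j^\pm$ are smooth and compactly supported, $A_j^-=\overline{A_j^+}$, and $A_0^\pm$ is invertible on $[\ell_0,\ell_\infty]$.*

*(ii) Let $F_{\rm in}$, $F_{\rm rem}$, $F_{\rm out}$ be the restrictions of $PU$ to $s\le-\delta$, to $-\delta<s<L-2\delta$, and to $s\ge L-2\delta$. On bounded time intervals, $b\mapsto(F_{\rm in},F_{\rm out})$ is bounded from $L^2$ to $L^2$, and $b\mapsto(F_{\rm rem},\partial_tF_{\rm rem})$ is compact from $L^2$ to $L^2$.*

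*Proof.* For $n>0$ and $\xi\ge1$, we seek an approximate solution
$$e^{i\xi(t-s/c)}\sum_{j=0}^4\xi^{-j}r_j(s,\xi n),$$
with smooth profiles that decay exponentially in $\nu=\xi n$. Put $p=-1/c$, and let $N(p)$ be the boundary operator of $\mathcal N(p)$. Expand the coefficients of $Q$ in powers of $n=\nu/\xi$. We obtain $r_0=\alpha_0(s)r(\nu)$ and, for $j=1,2,3$,
$$(\mathcal N(p)-1)r_j=i\,\partial_p\mathcal N\,\partial_sr_{j-1}+q\,r_{j-1}+\cdots,\qquad N(p)r_j\big|_{\nu=0}=i\,\partial_pN\,\partial_sr_{j-1}\big|_{\nu=0}.$$
Here $q$ contains no $s$-derivatives, and the dots involve only earlier profiles.

By (R) and the Fredholm alternative, this problem is solvable exactly when one linear functional of its data vanishes. The solution decays exponentially and is determined up to a term $\alpha_j(s)r$. Differentiating the eigenvalue problem in $p$ shows that the functional takes the value $2c^2p\|r\|^2\ne0$ on $(\partial_p\mathcal N\,r,\partial_pN\,r)$.

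The solvability condition is therefore a nondegenerate linear first-order ODE for $\alpha_{j-1}$. It is homogeneous for $j=1$, so we can take $\alpha_0$ nowhere zero. We complete the construction with
$$r_4=-\nu e^{-\nu}N_n^{-1}N_s\partial_sr_3(s,0).$$
The traction then vanishes exactly, and the interior error is $O(\xi^{-2}e^{-c_0\xi n})$ for some $c_0>0$.

Repeat the construction for $n<0$. Use the two solutions, each extended by zero to the other side, as the columns of matrices $R_j(s,\nu)$. By (R), the jump $[R_0]$ is invertible. Set
$$E^0=\frac1\pi\operatorname{Re}\int\varpi(\xi)\,e^{i\xi(t-s/c)}\sum_j\xi^{-j}R_j(s,\xi n)\,d\xi .$$
This kernel is smooth on each side away from $\{t=s/c,\ n=0\}$. By Plancherel's theorem, $PE^0\in H^1_tL^2_x$.

Choose $\chi_1(s)$ supported in $[-2\delta,L-\delta]$ and equal to $1$ on $[-\delta,L-2\delta]$. Choose $\chi_2(n)$ supported in $|n|\le\delta'$ and equal to $1$ near $0$. Define
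$$E=\big(\phi(t-s/c)\chi_1\chi_2\big)\star E^0,\qquad U=E*_tf .$$
Then (i) holds with $A_j^+=\chi_1[R_j]$.

Derivatives of $\phi$ and $\chi_2$ produce only smooth errors. So $F_{\rm rem}$ is the convolution of $f$ with a compactly supported kernel in $H_t^1L_x^2$, which gives the compactness. Derivatives of $\chi_1$ produce terms involving $E^0$, $\partial E^0$ and $n\partial^2E^0$. Their Fourier transforms in time have spatial $L^2$ norm $O(\langle\xi\rangle^{1/2})$. Since $b\mapsto f$ is locally bounded from $L^2$ to $H^{1/2}$, the remaining bounds follow. ∎

## 4. Controllability

### 4.1. Controllability of the Stress Intensity Factors

**Theorem 4.1 (Exact tracking).** *Let $(\gamma,\ell)$ be an admissible history with waiting time $t_1>\ell_0/c$. Let $k\in L^2(t_1,T;\mathbb R^2)$ and $\eta>0$. There is a control $g$ such that (1.1), with $u_0=u_1=0$ and $F_0=0$, has a finite-energy solution satisfying*
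$$|K|\le\eta\ \text{ a.e. on }(0,t_1),\qquad K=k\ \text{ a.e. on }(t_1,T).$$

**Remark 4.2.** By (2.10), the space $L^2$ is the largest possible class of targets. The pointwise bound on $(0,t_1)$ is needed in Theorem 4.3. Bulk waves emitted by the control can reach the tip before the Rayleigh wave does, and they must not start the crack.

*Proof of Theorem 4.1.* By assumption, $a:=\theta_1/4>0$. Take $\delta$ in Lemma 3.5 small compared with $a$, with $L-\ell_\infty$, and with $1$.

Let $\psi$ be smooth and nonincreasing, equal to $1$ for $\theta\le2a$ and to $0$ for $\theta\ge3a$. Let $Y$ be the Hilbert space of $k\in L^2(J)$ with $\psi k'\in L^2$, where the derivative is that of the extension by zero to the left. For $\omega\ge1$, we use the equivalent norms
$$\|k\|_\omega^2=\int_Je^{-2\omega\theta}\big(|k|^2+|\psi k'|^2\big)\,d\theta .$$
Let $Y_0$ be the subspace of functions supported in $[a,\Theta]$. The target, extended by zero, belongs to $Y_0$.

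We need one observation about these norms. Suppose that $\mathcal B$ is causal and commutes with time translations up to time $\theta_1$. Then
$$\|\mathcal Bk\|_\omega\le\|e^{-\omega\theta}\mathcal Be^{\omega\theta}\|\,\|k\|_\omega. \tag{4.1}$$
Indeed, $(\mathcal Bk)'=\mathcal Bk'$ on every half-line $(-\infty,\theta')$ with $\psi(\theta')>0$. Apply the weighted $L^2$ bound on this half-line and integrate in $\theta'$ against $-(\psi^2)'\ge0$.

<u>Step 1.</u> We solve the problem outside a finite-dimensional space. Write $\Pi^\pm=\Pi_0^\pm$ and $A^\pm=A_0^\pm(\ell)$. For $k\in Y_0$, define the real function
$$b=-\big(\Pi^+(A^+)^{-1}+\Pi^-(A^-)^{-1}\big)M^{-1}k ,$$
and let $F_{\rm in}[k]$ be the associated source from Lemma 3.5. It is supported in $\mathcal O$, and in $t\ge a-2\delta-2\delta/c>0$.

For smooth $b$, the function $U$ is a lift of its own jump. Hence
$$K[F_{\rm in}]=-\sum_{j,\pm}\mathcal K_{A_j^\pm}\Pi_j^\pm b-K[F_{\rm out}]-K[F_{\rm rem}]. \tag{4.2}$$
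By density, this holds for our $b$ as well.

The *essential norm* of an operator is the infimum of the norms of its restrictions to closed subspaces of finite codimension. We claim that
$$\mathcal Ek:=K[F_{\rm in}[k]]-k$$
maps $Y_0$ to $Y$, with essential norm at most $C/\omega$ for $\|\cdot\|_\omega$.

First, multiplication by $M^{\pm1}$, $A^\pm$ and $(A^\pm)^{-1}$ is bounded on $Y$ uniformly in $\omega$, since these matrices are constant on the support of $\psi$. The essential norms of $\Pi^\pm$ are also bounded uniformly in $\omega$, because $e^{-\omega\theta}\Pi^\pm e^{\omega\theta}-\Pi^\pm$ and $[\psi,\Pi^\pm]$ have smooth kernels. We now examine the terms of (4.2).

- *The main term.* Modulo operators with smooth kernels, $\Pi^\pm$ are complementary projections that commute with smooth multipliers. Thus $-M(A^+\Pi^++A^-\Pi^-)b$ equals $k$ plus a compact operator applied to $k$.
- *The memory terms.* By (3.4), (3.5) and (4.1), the operators $\mathcal K_{A_0^\pm}-MA^\pm$ have norm $O(1/\omega)$ on $Y$.
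- *The source ahead of the tip.* At time $t$, the source $F_{\rm out}$ depends only on $b$ up to phase $t-(L-2\delta)/c+\delta\le\tau(t)-\delta$. So $b\mapsto K[F_{\rm out}]$ is bounded and causal, and its norm on intervals shorter than $\delta$ is zero. By (3.4) and (4.1), its norm on $Y$ is $O(1/\omega)$.
- *The lower-order jumps.* For $j\ge1$, we have $\psi(\Pi_j^\pm b)'=\Pi_j^\pm(\psi b')+[\psi,\Pi_j^\pm]b'$. Both $\Pi_j^\pm$ and $[\psi,\Pi_j^\pm]\partial_\theta$ have negative order, so $\Pi_j^\pm$ is compact on $Y$. The operators $\mathcal K_{A_j^\pm}$ are bounded on $Y$ by (4.1).
- *The remainder.* For $t<t_1$, we have $\partial_tK[F_{\rm rem}]=K[\partial_tF_{\rm rem}]$. Hence $b\mapsto K[F_{\rm rem}]$ is compact into $Y$, by Lemma 3.5(ii) and (2.10).

This proves the claim.

<u>Step 2.</u> We show that every element of $Y_0$ is a limit in $Y$ of functions $K[F]$ with $F\in C_c^\infty((0,\infty)\times\mathcal O)$. Let $\mathcal L\in Y'$ annihilate all such functions. It suffices to prove that $\mathcal L$ vanishes on $Y_0$.

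Define a distribution $W$, for $t>0$ and off the path, by
$$\langle W,F\rangle=\mathcal L(K[F]).$$
If $\varphi$ is a test function in this region, then the solution with source $P\varphi$ is $\varphi$ itself, so $K[P\varphi]=0$. Thus $PW=0$. Moreover, $W=0$ over $\mathcal O$.

We use Holmgren's theorem [Hör90, Section 8.6] in the following form. Let $B'$ be a disc of radius $\rho$. If a distributional solution of $PW=0$ in $(t_0,\infty)\times B'$ vanishes on a smaller concentric cylinder, then it vanishes in $(t_0+\rho/c_s,\infty)\times B'$. This holds because surfaces moving more slowly than $c_s$ are noncharacteristic.

Apply this along chains of small discs centered on the curves $n=\text{const}\ne0$, starting in $\mathcal O$. Since $c<c_s$, for $\delta'$ small we obtain
$$W=0\quad\text{where}\quad -\delta\le s<L,\quad 0<|n|\le\delta',\quad t>(s+2\delta)/c. \tag{4.3}$$

Now let $k\in C_c^\infty(a-\delta,\Theta+\delta)$. Choose a cutoff $\chi_0(y)$, equal to $1$ near $0$ and supported in $|y|<\delta'$, and set
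$$\varphi=\chi_0\star\big(\Phi(v;y)k(\theta)\big).$$
Since $L_v\Phi=0$, the source $F=P\varphi$ and all its $\theta$-derivatives are $O(|y|^{-1/2})$. Thus $\varphi$ is regular and $K[F]=k$.

Multiplying $F$ by cutoffs in $n$ approximates it in $H^1_\theta L^2_y$ by test functions supported in the region (4.3). Hence $\mathcal L(k)=0$. By Friedrichs' mollification lemma, such $k$ approximate every element of $Y_0$ in $Y$. So $\mathcal L$ vanishes on $Y_0$.

<u>Step 3.</u> We combine the two constructions. Let $\chi$ be the product of $\mathbf 1_{\{\theta<\Theta\}}$ with a smooth function that has values in $[0,1]$, vanishes for $\theta\le a$, and equals $1$ for $\theta\ge2a$. Multiplication by $\chi$ maps $Y$ to $Y_0$, with norm at most some $C_1\ge1$ independent of $\omega$.

For large $\omega$, Step 1 gives a finite-rank orthogonal projection $\mathcal P$ on $Y_0$ with $\|\mathcal E(1-\mathcal P)\|\le1/(4C_1)$. Let $(e_i)$ be an orthonormal basis of its range. By Step 2, choose sources $F_i$ in $\mathcal O$ with $\sum_i\|K[F_i]-e_i\|_\omega\le1/(4C_1)$. For $\tilde k\in Y_0$, put
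$$\mathcal R\tilde k=F_{\rm in}[(1-\mathcal P)\tilde k]+\sum_i\langle\tilde k,e_i\rangle_\omega F_i .$$
Then $K[\mathcal R\tilde k]=\tilde k+\mathcal E'\tilde k$, where $\|\mathcal E'\|\le1/(2C_1)$.

Given the target $k$, a Neumann series solves $\tilde k+\chi\mathcal E'\tilde k=k$ in $Y_0$, with $\|\tilde k\|_\omega\le2\|k\|_\omega$. Consequently
$$K[\mathcal R\tilde k]=k+(1-\chi)\mathcal E'\tilde k .$$
This equals $k$ on $(2a,\Theta)$. In particular, it vanishes on $(2a,\theta_1)$.

Since $k$ is supported in $\theta\ge4a$, Sobolev's inequality gives
$$\sup_{\theta\le2a}\big|K[\mathcal R\tilde k]\big|\le Ce^{2a\omega}\|k\|_\omega\le Ce^{-2a\omega}\|k\|_{L^2}.$$
The right-hand side is at most $\eta$ once $\omega$ is large.

Finally, let $u$ be the solution in $D$ with source $\mathcal R\tilde k$. This source vanishes in $\Omega$ and for $t\le0$, and $u=0$ on $\partial\Omega\setminus\Sigma\subset\partial D$. Hence $u|_\Omega$ solves (1.1) with $g=u|_\Sigma$. ∎

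### 4.2. Controllability of the Crack

**Theorem 4.3 (Controllability of crack paths).** *Assume the following:*

*(i) The pair $(\gamma,\ell)$ is an admissible history with waiting time $t_1>\ell_0/c$.*

*(ii) The data satisfy $u_0\in H^1(\Omega\setminus\Gamma_0)$, $u_0|_{\partial\Omega}=0$, $u_1\in L^2(\Omega)$ and $F_0\in L^1(0,T;L^2(\Omega))$.*

*(iii) The solution of (1.1) with $g=0$ and the fixed crack $\Gamma_0$ has an energy release rate $G^0$ with*
$$\operatorname*{ess\,sup}_{(0,t_1)}G^0<\kappa(\gamma(\ell_0)).$$

*Then there are a control $g$ and a finite-energy displacement $u$ such that $(\gamma,\ell,u)$ solves (1.1) and satisfies (1.3)–(1.4) for almost every $t\in(0,T)$. Moreover, for every $\phi\in C_c^\infty(\Omega)$ equal to $1$ on $\gamma([\ell_0,\ell(T)])$, the energy-dissipation balance*
$$\frac d{dt}\int\phi e+\kappa(\gamma(\ell))\,\ell'=\int\phi F_0\cdot u_t-\sigma(u)u_t\cdot\nabla\phi \tag{4.4}$$
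*holds in the sense of distributions.*

*Proof.* Let $u^0$ solve (1.1) with $g=0$ and the prescribed moving crack, and let $K^0\in L^2(0,T)$ be its stress intensity factors. On $(0,t_1)$, it coincides with the solution in (iii).

Write (1.2) as $G=\mathsf a_I(v)K_I^2+\mathsf a_{II}(v)K_{II}^2$. We solve (1.3)–(1.4) for $K$ by setting, on $(t_1,T)$,
$$k^\sharp=\begin{cases}\big(\sqrt{\kappa(\gamma(\ell))/\mathsf a_I(v)},\ 0\big)&\text{where }v>0,\\[2pt] 0&\text{where }v=0.\end{cases}$$
This function is bounded. Apply Theorem 4.1 with $k=k^\sharp-K^0$, and add the resulting solution to $u^0$. The sum $u$ solves (1.1) and has $K=k^\sharp$ on $(t_1,T)$. So (1.3)–(1.4) hold there.

On $(0,t_1)$ we have $\ell'=0$ and $\sqrt G\le\sqrt{G^0}+C\eta$. By (iii), this is less than $\sqrt{\kappa(\gamma(\ell_0))}$ for small $\eta$. Thus (1.3)–(1.4) hold there too.

On the support of $\phi$, the function $u$ is a limit of regular solutions, so it satisfies (2.8). Together with $\ell'G=\ell'\kappa(\gamma(\ell))$, this gives (4.4). ∎

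For a body initially at rest, the assumptions reduce to a condition on the time.

**Corollary 4.4.** *Let $u_0=u_1=0$ and $F_0=0$. Let $\gamma$ be any path that continues the initial crack, let $\ell_0<\bar\ell<L$, and let $T>\bar\ell/c$. There is a control for which (1.1)–(1.4) has a solution with $\Gamma_T=\gamma([0,\bar\ell])$, whose tip is at rest and unloaded near $t=T$.*

*Proof.* Choose $t_1>\ell_0/c$ with $c(T-t_1)>\bar\ell-\ell_0$. There is then an admissible schedule with waiting time $t_1$ that equals $\bar\ell$ near $T$. Condition (iii) is trivial, and the construction in Theorem 4.3 gives $K=0$ wherever the tip is at rest after $t_1$. ∎

**Remark 4.5.** The speed range is the natural one: for $c<v<c_s$, the form (1.2) is negative, so (1.3) cannot hold. Any sub-Rayleigh evolution needs time at least $(\bar\ell-\ell_0)/c$ to reach length $\bar\ell$. The threshold in Corollary 4.4 exceeds this by $\ell_0/c$, the time a Rayleigh wave takes to run along the initial crack. We do not claim that this waiting time is minimal.

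**Remark 4.6.** Taking $\ell\equiv\ell_0$ in Theorem 4.3 shields a crack completely: $K=0$ on $(t_1,T)$, however large the later loads are. The proof also applies to any other growth law that can be met by prescribing $K\in L^2$, such as a toughness depending continuously on speed and direction, or a prescribed ratio $K_{II}/K_I$.
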